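\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Bloch solutions outside the Nevanlinna class]{An elementary construction of Bloch solutions outside the Nevanlinna class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Gr\"ohn states that $f''+Af=0$ can have a zero-free Bloch solution
outside the Nevanlinna class, even if $A$ is analytic in the unit disc $\D$ and
\[
  \sup_{z\in\D}\, |A(z)|(1-|z|^2)^2
\]
is as small as we please. A short proof by a recursion on polynomials is given.
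It needs no covering maps, inner functions, capacity or theorems on gap series.
For the resulting equation, every non-trivial solution is a Bloch function
outside the Nevanlinna class.
\end{abstract}

\maketitle


\section{Introduction}

Write $\mathcal{H}(\D)$ for the set of functions analytic in the unit disc $\D$,
and consider
\begin{equation} \label{eq:de}
  f''+Af=0
\end{equation}
with $A\in\mathcal{H}(\D)$. A problem of Danikas, recorded in \cite{G:2018}, asks for a
sharp condition on $A$ under which every solution of \eqref{eq:de} lies in the Bloch
space $\B$. This space is defined by
$\nm{f}_{\B}=\sup_{z\in\D}|f'(z)|(1-|z|^2)<\infty$. The size of the coefficient is
measured in the spaces $\mathcal{L}^\alpha$, $0\leq\alpha<\infty$, defined by
\[
  \nm{A}_{\mathcal{L}^\alpha}
  =\sup_{z\in\D}\,|A(z)|(1-|z|^2)^2\left(\log\frac{e}{1-|z|}\right)^{\alpha}<\infty.
\]

The sufficient conditions for Bloch solutions found in \cite{GHR:2018,HKR:2016} force
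$A\in\mathcal{L}^1$. Gr\"ohn \cite{G:2018} showed that every condition of this kind
misses some Bloch solutions. Indeed, if $A\in\mathcal{L}^1$, then the solutions lie in
all Hardy spaces $H^p$, $0<p<\infty$, by \cite[Corollary~1.9]{R:2007}. In particular,
they lie in the Nevanlinna class
\[
  \NC=\bigg\{ f\in\mathcal{H}(\D) :
  \sup_{0<r<1}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta<\infty \bigg\}.
\]
In contrast, \cite[Theorem~3]{G:2018} produces solutions in $\B\setminus\NC$ with
$\nm{A}_{\mathcal{L}^0}$ arbitrarily small. The purpose of this note is to give an
elementary proof of that theorem.


\section{Results}

\subsection{Solutions outside the Nevanlinna class}

The following statement is \cite[Theorem~3]{G:2018}.

\begin{theorem}[Gr\"ohn] \label{thm:main}
For each $0<C<\infty$ there is $A\in\mathcal{H}(\D)$ such that
$\nm{A}_{\mathcal{L}^0}<C$ and \eqref{eq:de} has a zero-free solution
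$f\in\B\setminus\NC$.
\end{theorem}

The only earlier proof known to us is in \cite[Section~5]{G:2018}. It starts from a
non-Nevanlinna solution $e^g$ supplied by the proof of Pommerenke's
\cite[Theorem~4]{P:1982}. Following an idea in \cite{CCS:1980}, this solution is composed
with the universal covering map of $\D\setminus E$, where $E$ is the set on which $e^g$
is a Gaussian integer. One then needs Frostman's theorem to see that the covering map is
inner, a theorem on composition with inner functions to remain outside $\NC$, the
description of $\B$ by schlicht discs, and a second order Schwarz--Pick inequality to
control the new coefficient.

We keep Pommerenke's substitution $f=e^g$, $A=-g''-(g')^2$, and replace the rest by a
direct construction of a function $g$ for which
\begin{equation} \label{eq:key}
  (1-|z|)\,|g'(z)|\,e^{|g(z)|}\leq\e,\quad z\in\D.
\end{equation}
This one inequality makes $f$ a Bloch function and makes $A$ small. It still allows $g$ to
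move by steps of size about $\e e^{-|g|}$, and a sequence with such steps cannot converge.
Apart from the Weierstrass approximation theorem and Cauchy's estimate, we use only the
following textbook fact \cite[Theorem~2.2]{D:1970}:
\begin{enumerate}
\item[(N)] If $f\in\NC$ and $f\not\equiv0$, then $f$ has a finite non-zero radial limit
at almost every point of $\partial\D$.
\end{enumerate}

Danikas's problem concerns all solutions of an equation, so we also record the following
consequence of the construction.

\begin{corollary} \label{cor:all}
The coefficient in Theorem~\ref{thm:main} can be chosen so that every solution
$h\not\equiv0$ of \eqref{eq:de} belongs to $\B\setminus\NC$.
\end{corollary}

\subsection{Related growth estimates}

The arguments for the direct and converse growth estimates in \cite{G:2018} can be
condensed as well. The two remarks below are not used later.

\begin{remark}
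Fix $0\leq r_0<1$, and write $M(r)=\max_{|z|=r}|A(z)|$ and
$K(r)=\exp\int_{r_0}^r M(t)(1-t)\,dt$. According to \cite[Theorem~1]{G:2018}, every
solution $f$ of \eqref{eq:de} is in $\B$ if $(1-r)^2M(r)K(r)$ is bounded on $(r_0,1)$.
The Gronwall argument given there can be run without a representation formula.
For $\zeta\in\partial\D$, the locally Lipschitz function
$u(r)=|f(r\zeta)|+(1-r)|f'(r\zeta)|$ satisfies
\[
  u'(r)\leq(1-r)|f''(r\zeta)|\leq(1-r)M(r)u(r)
\]
almost everywhere. Hence $u(r)\leq u(r_0)K(r)$ for $r_0<r<1$, and so
$|f''(r\zeta)|\leq u(r_0)M(r)K(r)=O((1-r)^{-2})$ uniformly in $\zeta$.
One integration gives $f\in\B$. \hfill$\diamond$
\end{remark}

\begin{remark}
Let $f_1,f_2\in\B$ be solutions of \eqref{eq:de}, normalized by $f_1f_2'-f_1'f_2=1$.
Substituting $f_j''=-Af_j$ shows that
\[
  f_1''f_2'''-f_1'''f_2''=A^2.
\]
By Cauchy's estimate, $|A(z)|^2(1-|z|^2)^5$ is therefore at most an absolute constant times
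$\nm{f_1}_{\B}\nm{f_2}_{\B}$. This gives \cite[Theorem~6]{G:2018}. \hfill$\diamond$
\end{remark}


\section{Proof of Theorem~\ref{thm:main}}

The function $g$ is built by adding high-frequency polynomials, each fitted to the
preceding partial sum. This device is familiar from constructions of inner functions in
the ball; see \cite{R:1986}. Hu, Xiao and Zhou \cite{HXZ:2026} recently used a different
recursion of this type for Bloch functions, and they too compare the limit function with
the boundary values of its partial sums. Bounds for the derivative in terms of the value
of the function, in the spirit of \eqref{eq:key}, were obtained for inner functions in
\cite{AAN:1999} by means of covering maps. No result from these works is needed here.

\begin{lemma} \label{lemma:g}
For each $0<\e\leq1$ there is $g\in\mathcal{H}(\D)$, with $g(0)=0$, which satisfies
\eqref{eq:key} and has a finite radial limit at no point of $\partial\D$.
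\end{lemma}

\begin{proof}
Call a polynomial $p$ \emph{admissible} if $(1-|z|)|p'(z)|e^{|p(z)|}<\e$ for all
$|z|\leq1$. Given such a $p$, approximate $\frac{3\e}{8}e^{-|p|}$ uniformly on
$\partial\D$ by a trigonometric polynomial, and multiply the latter by a power of $z$.
This gives a polynomial $q$ with
\begin{equation} \label{eq:q}
  \frac{\e}{4}\,e^{-|p|}<|q|<\frac{\e}{2}\,e^{-|p|}\quad\text{on }\partial\D.
\end{equation}

We claim that $P_N=p+z^Nq$ is admissible for all large $N$. Since
$Nr^{N-1}(1-r)\leq1-r^N\leq1$ for $0\leq r\leq1$, we have
\[
  (1-|z|)\,|P_N'|\,e^{|P_N|}
  \leq\Big(|q|+(1-|z|)\big(|p'|+|q'|\big)\Big)\,e^{|p|+|q|},\quad |z|\leq1.
\]
The right-hand side is continuous and independent of $N$. On $\partial\D$ it is less than
$\frac{\e}{2}e^{1/2}<\e$ by \eqref{eq:q}, so it is less than $\e$ on some annulus
$\rho\leq|z|\leq1$ with $\rho<1$. On the compact disc $|z|\leq\rho$ we have $P_N\to p$ and
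$P_N'\to p'$ uniformly, and the claim follows because $p$ is admissible.

Now start from $p_0=0$. Given an admissible $p_n$, choose $r_n\in(1-2^{-n},1)$, larger than
the radii already chosen, such that $|p_n(r_n\zeta)-p_n(\zeta)|\leq2^{-n}$ for all
$\zeta\in\partial\D$. Apply the claim to $p=p_n$, and take $N\geq1$ so large that
$p_{n+1}=P_N$ is admissible and $|p_{n+1}-p_n|\leq2^{-n}$ on $|z|\leq r_n$.
The sequence $(p_n)$ converges locally uniformly to some $g\in\mathcal{H}(\D)$, which
satisfies $g(0)=0$ and \eqref{eq:key}. Moreover,
\[
  |g(r_n\zeta)-p_n(\zeta)|\leq\sum_{k=n}^\infty2^{-k}+2^{-n}=3\cdot2^{-n},
  \quad\zeta\in\partial\D.
\]
If $g$ had a finite radial limit $L$ at $\zeta$, it would follow that $p_n(\zeta)\to L$.
But \eqref{eq:q} gives
\[
  |p_{n+1}(\zeta)-p_n(\zeta)|>\frac{\e}{4}\,e^{-|p_n(\zeta)|},
\]
and letting $n\to\infty$ yields the contradiction $0\geq\frac{\e}{4}e^{-|L|}$.
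\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g$ from Lemma~\ref{lemma:g} with $0<\e<\min\{1/4,\,C/20\}$. Then $f=e^g$ is a
zero-free solution of \eqref{eq:de} for $A=-g''-(g')^2$. Since $|f'|\leq|g'|e^{|g|}$,
inequality \eqref{eq:key} shows that $f\in\B$.

The same inequality gives $|g'(z)|\leq\e/(1-|z|)$. By Cauchy's estimate on the circle of
radius $(1-|z|)/2$ about $z$, we get $|g''(z)|\leq4\e/(1-|z|)^2$. Thus
\[
  \nm{A}_{\mathcal{L}^0}\leq4\,(4\e+\e^2)\leq20\,\e<C.
\]

Finally, suppose that $f$ has a finite non-zero radial limit at some $\zeta\in\partial\D$.
Then $g(r\zeta)$, being a continuous logarithm of $f(r\zeta)$, has a finite limit as
$r\to1^-$. This is excluded by Lemma~\ref{lemma:g}, and hence $f\notin\NC$ by (N).
\end{proof}


\section{Proof of Corollary~\ref{cor:all}}

We use reduction of order, as in the proof of \cite[Theorem~1]{G:converse}.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
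Let $\e$, $g$, $f$ and $A$ be as in the preceding proof. Integrating the bound for $g'$
gives $|g(z)|\leq\e\log\frac{1}{1-|z|}$, and so $|1/f(z)|\leq(1-|z|)^{-1/4}$. Therefore
\[
  w(z)=\int_0^z\frac{d\xi}{f(\xi)^2},\quad z\in\D,
\]
satisfies $|w|\leq2$. The functions $f$ and $fw$ solve \eqref{eq:de} and have
Wronskian~$1$, so every solution is of the form $h=(a+bw)f$ with $a,b\in\C$.
From $h'=(a+bw)f'+b/f$ we obtain
\[
  (1-|z|)\,|h'(z)|\leq\big(|a|+2|b|\big)\,\e+|b|,\quad z\in\D,
\]
and thus $h\in\B$.

Suppose that $h\in\NC$ and $h\not\equiv0$. Applying (N) to $h$ and to the bounded function
$a+bw\not\equiv0$, we find that their quotient $f$ has finite non-zero radial limits almost
everywhere. We saw in the proof of Theorem~\ref{thm:main} that it has none.
\end{proof}


\end{document}
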